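\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bz}{\mathbb Z}
\newcommand{\cb}{\mathcal{CB}}
\newcommand{\cd}{\mathcal D}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{Undecidability in the compression body graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed, orientable surface $S$ of genus at least three. We show that no algorithm decides which finite graphs embed in the compression body graph $\cb(S)$, and that $\cb(S)$ interprets the ring of integers. It is likewise undecidable whether a prescribed pattern of curves bounding disks in handlebodies occurs on $S$. In every genus at least two, the compression body graph is not interpretable in any curve graph.
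\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, orientable surface of genus $g\geq 2$. A multicurve $\mu$ on $S$ determines a $3$-manifold $S[\mu]$: thicken $S$, attach $2$-handles along $\mu$ on one side, and cap off any boundary spheres with balls. The other side is still a copy of $S$, and the manifolds that arise are the \emph{$S$-compression bodies}. We write $C\subset E$ if there is an embedding $C\to E$ that is the identity on $S$, and we identify $C$ with $E$ if there is such a homeomorphism. The smallest $S$-compression body is the \emph{trivial} one, $S\times[0,1]$, and the maximal ones are the handlebodies bounded by $S$.

The \emph{compression body graph} $\cb(S)$ has a vertex for each nontrivial $S$-compression body and an edge for each proper containment. Biringer and Vlamis \cite{BV} proved that all its automorphisms come from the mapping class group $\Mod(S)$, in which we include orientation reversing classes. Maher and Schleimer \cite{MS} proved that it is hyperbolic and has infinite diameter. In these respects it behaves like the curve graph. Our main theorem shows that its finite configurations are much more complicated.

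\begin{Thm}\label{main}
Fix $S$ with $g\geq 3$. There is no algorithm that decides whether a given finite graph is isomorphic to a subgraph of $\cb(S)$. The same holds for induced subgraphs.
\end{Thm}

For the curve graph, such an algorithm was found by Aougab, Biringer and Gaster \cite{ABG}. They show that a finite graph that can be realized by curves can be realized with computably bounded intersection numbers. By Theorem \ref{main} there is no such bound for multicurves defining compression bodies, since a containment $S[\mu]\subset S[\nu]$ can be tested using the word problem in $\pi_1S[\nu]$. In fact, finite graphs can force essentially arbitrary behavior on intersection numbers, in the spirit of Mn\"ev's universality theorem for points and lines \cite{Mnev}. Below, an \emph{embedding} of graphs is an injection that takes edges to edges.

\begin{Thm}\label{universal}
Let $g\geq 3$, and let $\Omega$ be a computably enumerable set of positive integers. There is a finite list of finite graphs, each with two distinguished vertices, with the following property. Every embedding of one of these graphs in $\cb(S)$ takes the distinguished vertices to $S[a]$ and $S[b]$ for some non-separating curves $a,b$, and the set of intersection numbers $i(a,b)$ that occur in this way is exactly $\Omega$.
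\end{Thm}

The theorem of Biringer and Vlamis is an instance of Ivanov's metaconjecture \cite{Ivanov}, which predicts that sufficiently rich objects naturally associated to $S$ have only the symmetries coming from $\Mod(S)$. Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN} proposed a model theoretic explanation for such theorems, in which `naturally associated' means \emph{interpretable in the curve graph}. Here one structure is interpretable in another if it is isomorphic to a first-order definable set of tuples, modulo a definable equivalence relation, equipped with definable relations. We allow parameters. They show that curve graphs of finite type surfaces are $\omega$-stable, and that the pants graph, the Hatcher--Thurston graph, the arc graph and many others are interpretable in them. The compression body graph satisfies the metaconjecture, but lies outside this explanation.

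\begin{Thm}\label{model}
When $g\geq 3$, the ring $(\bz,+,\times)$ is interpretable in $\cb(S)$. For every $g\geq 2$, the graph $\cb(S)$ is not $\omega$-stable, and so is not interpretable in the curve graph of any orientable surface of finite type.
\end{Thm}

The proof also gives a statement about handlebodies that does not mention the graph. Consider a finite matrix $(m_{ij})$ of zeros and ones, some of whose rows are marked. Call it \emph{realizable} if there are essential simple closed curves $a_i$ on $S$, non-separating for the marked rows, and handlebodies $V_j$ bounded by $S$, such that
$$a_i \text{ bounds a disk in } V_j \quad\Longleftrightarrow\quad m_{ij}=1.$$

\begin{Thm}\label{matrix}
Fix $S$ with $g\geq 3$. There is no algorithm that decides whether a given marked matrix is realizable.
\end{Thm}

We do not know whether Theorems \ref{main} and \ref{matrix} hold in genus two.

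\subsection{Sketch of the proof of Theorem \ref{main}}

We encode Hilbert's tenth problem. Only finite configurations are available, so every property that we use must be certified by finitely many auxiliary vertices.

The first task is to recognize curves. In \cite{BV} this is done using the structure of entire links. In Section \ref{sec:small} we use complete multipartite subgraphs instead, relying on a uniform bound for branching in $\cb(S)$ that is proved in Section \ref{sec:chains}. In Section \ref{sec:curves} we recognize disjointness, which lets us represent mapping classes by tuples of vertices.

At this point we cannot yet multiply two unknown mapping classes. For that we need handlebodies, which enter in Section \ref{sec:free}. Write $S$ as the double of a planar surface $P$, and let $Q$ be the pure mapping class group of a four-holed sphere in $P$. This is a free group of rank two. The handlebody $P\times[0,1]$ identifies $Q$ with a commuting copy of itself, and this determines the group law on $Q$. Three more handlebodies detect the kernels of the maps that cap off three of the holes, and these determine the commutator subgroup $[Q,Q]$.

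It is known that equations in a free group, together with conditions on their abelianizations, encode integer arithmetic. This idea is due to B\"uchi and Senger \cite{BS} for free monoids, and was developed for groups by Ciobanu and Garreta \cite{CG}. We include the short argument in Section \ref{sec:proof}, where the four theorems are proved.

\section{Chains of compression bodies}\label{sec:chains}

A \emph{curve} is an isotopy class of essential simple closed curves, and $\tau_a$ is the Dehn twist about $a$. We shorten `$S$-compression body' to \emph{body}, and allow bodies to be trivial. The \emph{interior boundary} of a body is $\partial_-C=\partial C\smallsetminus S$. A \emph{meridian} of $C$ is a curve on $S$ that bounds a disk in $C$, and $\cd(C)$ is the set of meridians. We say that $E$ \emph{covers} $C$ if $C\subsetneq E$ and no body lies strictly between them.

We need the following from \cite[\S2]{BV}.

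\begin{Fact}\label{facts}
Let $C$ be a body, and let $F_1,\ldots,F_n$ be the components of $\partial_-C$.
\begin{enumerate}
\item[(a)] We have $C\subset E$ if and only if $\cd(C)\subset\cd(E)$. For a multicurve $\mu$, we have $S[\mu]\subset E$ if and only if $\mu\subset\cd(E)$.
\item[(b)] If $a$ is separating, it is the only meridian of $S[a]$. If $a$ is non-separating, the other meridians of $S[a]$ are the boundaries of the punctured tori containing $a$.
\item[(c)] Gluing an $F_i$-compression body to each $F_i$ gives an isomorphism from the product of the posets of $F_i$-compression bodies to the poset of bodies containing $C$.
\item[(d)] The covers of $C$ are obtained by gluing a solid torus to one $F_i$, or by compressing a separating curve on one $F_i$. Either operation adds one to the \emph{height}
$$\h(C)=(2g-1)-\sum_{i=1}^n\big(2g(F_i)-1\big),$$
and every containment can be refined to a sequence of covers.
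\end{enumerate}
\end{Fact}

In (c), it is surjectivity that is stated in \cite{BV}. For the rest, note that by van Kampen's theorem and Dehn's lemma, a curve on $F_i$ is a meridian of the piece glued to $F_i$ exactly when it is null-homotopic in the resulting body. Now apply (a) to each $F_i$.

Call the two operations in (d) \emph{filling} and \emph{splitting}. A separating curve $a$ has $\h(S[a])=1$, a non-separating one has $\h(S[a])=2$, and handlebodies have height $2g-1$. Every body that is not a handlebody has infinitely many covers. A maximal chain has the form
$$S\times[0,1]=C_0\subset C_1\subset\cdots\subset C_{2g-1},\qquad \h(C_i)=i,$$
and we refer to $C_{i-1}\subset C_i$ as its $i$th \emph{step}.

\begin{Lem}\label{steps}
A maximal chain has exactly $g-1$ splittings, and step $2g-2$ is a filling. If step $i<2g-1$ is a filling, then exactly two bodies lie strictly between $C_{i-1}$ and $C_{i+1}$.
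\end{Lem}

\begin{proof}
Splitting preserves the total genus of the interior boundary and filling lowers it by one, so there are $g$ fillings. The formula for height shows that $\partial_-C_{2g-3}$ is a pair of tori, so the next step is a filling. Finally, a filling creates no new boundary components. So if step $i$ is a filling, steps $i$ and $i+1$ take place on different components of $\partial_-C_{i-1}$. By Fact \ref{facts}(c), an intermediate body is obtained by performing one of these two steps alone.
\end{proof}

\subsection{Bounded branching}

Only finitely many bodies are minimal among those in which a given finite set of curves bound disks. This goes back to Casson and Long \cite{CL}; see also \cite[Lemma 6]{Ack}. We need a bound that does not depend on the curves, and the usual disk surgery provides one. Set
$$K=6g-6,\qquad L=K^{2g-1}.$$

\begin{Lem}\label{branch}
Let $C$ be a body and let $b\notin\cd(C)$ be a curve. There is a family of at most $K$ bodies, each properly containing $C$, such that every body $E\supset C$ with $b\in\cd(E)$ contains a member of the family.
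\end{Lem}

\begin{proof}
Among the multicurves $\mu$ with $S[\mu]=C$, choose one that minimizes $i(\mu,b)$. If $i(\mu,b)=0$, the single body $S[\mu\cup b]$ will do. Otherwise, put $b$ and $\mu$ in minimal position, and let $E$ be as in the statement.

Choose disjoint disks in $E$ bounded by the curves of $\mu$, and a disk bounded by $b$ that meets them transversely and only in arcs. An arc that is outermost in the latter disk cuts off a subarc $\beta\subset b$. The interior of $\beta$ misses $\mu$, and both its ends lie on the same side of some $a\in\mu$. Joining $\beta$ to the two arcs of $a\smallsetminus\partial\beta$ gives two simple loops $a',a''$ that bound disks in $E$. They are essential because there are no bigons. After a small isotopy they miss $\mu$ and bound a pair of pants with $a$. Let
$$\mu_\beta=(\mu\smallsetminus\{a\})\cup\{a',a''\},$$
with any repeated curves discarded. The pair of pants shows that $a$ is a meridian of $S[\mu_\beta]$, so $C\subset S[\mu_\beta]\subset E$. Since $i(\mu_\beta,b)\leq i(\mu,b)-2$, our choice of $\mu$ implies that $S[\mu_\beta]\neq C$.

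The multicurve $\mu_\beta$ depends only on the isotopy class of $\beta$ in the surface obtained by cutting $S$ along $\mu$. The arcs of $b$ in that surface are disjoint and essential, so they fall into at most $3|\chi(S)|=K$ classes.
\end{proof}

\begin{Cor}\label{bounds}
\begin{enumerate}
\item A curve $b\notin\cd(C)$ is a meridian of at most $K$ covers of $C$. In particular, two distinct bodies have at most $K$ common covers.
\item For every finite set $B$ of curves there is a family of at most $L$ bodies $C$ with $B\subset\cd(C)$, such that every body $E$ with $B\subset\cd(E)$ contains one of them.
\end{enumerate}
\end{Cor}

\begin{proof}
A cover of $C$ with meridian $b$ contains a member of the family in Lemma \ref{branch}, and so equals it. This proves (1). For (2), start with the family consisting of the trivial body. Whenever a member $C$ fails to have some $b\in B$ as a meridian, replace it by the at most $K$ bodies given by the lemma. Each replacement raises height, so the process ends after at most $2g-1$ rounds.
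\end{proof}

\section{Small compression bodies are Diophantine}\label{sec:small}

From here until \S\ref{sec:two} we assume that $g\geq3$. In particular, a punctured torus in $S$ is determined by its boundary.

\begin{Def}
A set of tuples of vertices of $\cb(S)$ is \emph{Diophantine} if it is defined by a formula, without parameters, that is built from the conditions `$u$ is adjacent to $v$', `$u=v$' and `$u\neq v$' using only `and', `or' and `there exists'.
\end{Def}

Following \cite{BV}, call a body \emph{small} if it has the form $S[a]$ for a single curve $a$. This section recognizes the containments between small bodies.

\begin{Prop}\label{small}
The set of pairs $(S[\partial T],S[a])$, where $T\subset S$ is a punctured torus and $a\subset T$ is non-separating, is Diophantine.
\end{Prop}

We begin with three Diophantine conditions that constrain height. A \emph{chamber} is a clique with $2g-1$ vertices. It is the nontrivial part of a maximal chain, so it has one vertex of each height $1,\ldots,2g-1$.
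\begin{itemize}
\item Write $u\approx u'$ if some clique with $2g-2$ vertices is completed to a chamber both by $u$ and by $u'$. This implies $\h(u)=\h(u')$. It holds whenever $u$ and $u'$ cover a common body and have a common cover.
\item Call $u$ \emph{thick} if it is one of three distinct vertices that complete the same clique with $2g-2$ vertices to a chamber. By Lemma \ref{steps}, this implies $\h(u)\neq 2g-2$.
\item Call $u$ and $w$ \emph{separated} if there are $K+1$ distinct vertices $u_i\approx u$ and $K+1$ distinct vertices $w_j\approx w$ such that every $u_i$ is adjacent to every $w_j$. By Corollary \ref{bounds}(1), this implies $|\h(u)-\h(w)|\neq1$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{small}]
We claim that $(u,v)$ is a pair of the required kind if and only if $\cb(S)$ has a complete multipartite subgraph with parts $X_1,\ldots,X_{2g-1}$ such that
\begin{enumerate}
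\item[(i)] $X_j$ has $K+1$ vertices when $j$ is odd, and one vertex when $j$ is even,
\item[(ii)] $u\in X_1$ and $X_2=\{v\}$,
\item[(iii)] $u$ is separated from the vertex of $X_{2k}$, for $2\leq k\leq g-1$,
\item[(iv)] $v\approx v'$ for some thick vertex $v'$.
\end{enumerate}

Suppose that there is such a subgraph. Any choice of one vertex from each part is a chamber. So height is constant on each part, and each height occurs on exactly one part. By Corollary \ref{bounds}(1), no two of the $g$ large parts have consecutive heights. Hence the large parts occupy the odd heights and the singletons occupy the even ones.

If $1<\h(u)<2g-1$, then two singletons have heights $\h(u)\pm1$, contradicting (iii). Applying (iii) again, $(\h(u),\h(v))$ is $(1,2)$ or $(2g-1,2g-2)$, and (iv) excludes the second case. Now take a chamber of the subgraph through $u$ and $v$. By Lemma \ref{steps} and (i), steps $1,3,\ldots,2g-3$ are splittings. There are only $g-1$ splittings, so step $2$ is a filling. Thus $u=S[\partial T]$ for a punctured torus $T$, and $v=S[\partial T\cup a]=S[a]$ for a non-separating curve $a\subset T$.

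Conversely, let $(u,v)=(S[\partial T],S[a])$. Choose disjoint punctured tori $T_1,\ldots,T_{g-1}$ and non-separating curves $a_k\subset T_k$, with $T_1=T$ and $a_1=a$. Set
$$C_{2k}=S[a_1\cup\cdots\cup a_k],\qquad 0\leq k\leq g-1.$$
By Fact \ref{facts}(b,c), infinitely many bodies lie strictly between $C_{2k-2}$ and $C_{2k}$, and infinitely many handlebodies contain $C_{2g-2}$. So there is a subgraph satisfying (i) and (ii) in which $X_{2k}=\{C_{2k}\}$.

For $1\leq k\leq g-1$, consider $E_k=S[a_1\cup\cdots\cup a_{k-1}\cup\partial T_k]$. Its interior boundary consists of a torus, which is filled to obtain $C_{2k}$, and a surface $F$ of genus $g-k$. Let $w$ be any of the infinitely many covers of $E_k$ obtained by filling or splitting $F$. Performing both operations gives a common cover of $w$ and $C_{2k}$, so $w\approx C_{2k}$.

When $k\geq2$, every such $w$ contains $S[a_1]$, and so is adjacent to all of $X_1$. This gives (iii). When $k=1$, we can take $w=S[\partial T_1\cup\partial T_2]$. This is one of infinitely many bodies between $S[\partial T_1]$ and $S[\partial T_1\cup a_2]$, which have heights $1$ and $3$. So it is thick, which gives (iv).
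\end{proof}

\section{Curves and mapping classes}\label{sec:curves}

We now represent a non-separating curve $a$ by the vertex $S[a]$, and a punctured torus $T$ by the vertex $S[\partial T]$. By Proposition \ref{small}, Diophantine definitions may quantify existentially over these objects and use the relation $a\subset T$.

\begin{Prop}\label{intersection}
The relations $i(a,b)=1$ and $i(a,b)=0$ on non-separating curves are Diophantine.
\end{Prop}

The first half is a variant of the analysis of the torus complex in \cite[\S4]{BV}. It uses the following lemma from that paper, whose short proof we recall. Curves and boundaries of subsurfaces are taken to be geodesic in some hyperbolic metric.

\begin{Lem}\label{arcs}
Suppose that the non-separating curves $b,c$ lie in a common punctured torus, and that $T'$ is a punctured torus containing $c$ but not $b$. Then each arc of $b\cap T'$ meets $c$ at most once.
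\end{Lem}

\begin{proof}
Let $T''$ be a punctured torus containing $b$ and $c$. All intersections of $b$ with $c$ have the same sign. If an arc of $b\cap T'$ met $c$ twice, then a subarc between consecutive intersections could be closed up along $c$ to give a curve $e\subset T'\cap T''$ with $i(e,c)=1$. Both $T'$ and $T''$ would then be regular neighborhoods of $c\cup e$, although only one of them contains $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intersection}]
We claim that $i(a,b)=1$ if and only if $a\neq b$ and there are punctured tori $T\neq T'$ such that
\begin{itemize}
\item $a$ and $b$ lie in $T$, and
\item $T'$ contains five distinct non-separating curves $a=c_0,c_1,\ldots,c_4$, each of which lies in some punctured torus with $b$.
\end{itemize}
If $i(a,b)=1$, choose a curve $d\neq b$ that meets $a$ once and misses $b$. Take $T$ and $T'$ to be neighborhoods of $a\cup b$ and $a\cup d$, and take $c_j=\tau_d^j(a)$. Each $c_j$ meets $b$ once, as required.

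Conversely, suppose that the conditions hold. Since $a$ and $b$ fill $T$, the curve $b$ meets $T'$ but does not lie in it. The \emph{slope} of an essential arc in $T'$ is the non-peripheral curve in $T'$ disjoint from it. An arc and its slope have the same intersection number with each curve in $T'$. If $b\cap T'$ had arcs of two slopes, then since the arcs are disjoint, we could choose coordinates in which those slopes are $0$ and $\infty$. Only the four curves $0,\infty,\pm1$ meet both arcs at most once, which contradicts Lemma \ref{arcs}.

So all the arcs have the same slope $d$. Then $i(d,b)=0$, so $d\neq a$, and Lemma \ref{arcs} gives $i(d,a)=1$. Decompose $H_1(S)=H_1(T)\oplus H_1(T)^\perp$. The component of $[d]$ in $H_1(T)$ is orthogonal to the primitive class $[b]$, so it is $m[b]$ for some $m\in\bz$. Hence $\pm1=\langle d,a\rangle=m\langle b,a\rangle$. As $a$ and $b$ lie in a punctured torus, $i(a,b)=|\langle a,b\rangle|=1$. This proves the claim.

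Next, we claim that $i(a,b)=0$ if and only if some punctured torus containing $a$ contains four distinct curves that each meet both $a$ and $b$ once. If $i(a,b)=0$, there is a curve $c$ that meets each of $a,b$ once, and we can use the curves $\tau_a^n(c)$. Conversely, any four such curves are twists of one another about $a$, so two of them are $c$ and $\tau_a^n(c)$ with $n\geq3$. The inequality
$$\big|\,i(\tau_a^n(c),b)-n\,i(a,c)\,i(a,b)\,\big|\leq i(c,b)$$
of \cite[Proposition 3.4]{FM} gives $n\,i(a,b)\leq2$, so $i(a,b)=0$.
\end{proof}

\subsection{Visible relations}

To pass from curves to mapping classes, we use the following theorem. It is the analogue for non-separating curves of a theorem of Aramayona and Leininger \cite{AL}.

\begin{Thm}[de Pool {\cite[Theorem 1.2]{dP}}]\label{rigid}
When $g\geq3$, every finite set of non-separating curves is contained in a finite set $X$ of non-separating curves with the following property: every injection from $X$ to the set of non-separating curves that takes disjoint curves to disjoint curves is induced by a unique element of $\Mod(S)$.
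\end{Thm}

Together with Proposition \ref{intersection}, this shows that \emph{the $\Mod(S)$-orbit of any finite tuple of non-separating curves is Diophantine.} Fix one set $X_0$ as in the theorem, order it, and represent each $\phi\in\Mod(S)$ by the tuple $\phi(X_0)$. Mapping classes are represented in the same way in \cite{DKN}. Diophantine sets are invariant under $\Mod(S)$, so we can only describe mapping classes relative to a base point.

\begin{Def}
A relation $R\subset\Mod(S)^n$ is \emph{visible} if the set
$$\widetilde R=\{(\phi,\phi f_1,\ldots,\phi f_n) : \phi\in\Mod(S),\ (f_1,\ldots,f_n)\in R\}$$
is Diophantine.
\end{Def}

\begin{Lem}\label{visible}
\begin{enumerate}
\item A relation defined from visible ones using `and', `or' and `there exists' is visible.
\item If $U,U'\subset\Mod(S)$ are visible, then so are the relation $f^{-1}f'\in U$ and the product $UU'$.
\item Single elements, stabilizers of non-separating curves, and stabilizers of handlebodies are visible.
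\end{enumerate}
\end{Lem}

\begin{proof}
For (1), use the same base point $\phi$ in every clause. For (2), the condition $f^{-1}f'\in U$ says that $(\phi f,\phi f')\in\widetilde U$. Also, $f'\in UU'$ if and only if there is an $f\in U$ with $f^{-1}f'\in U'$.

For (3), the set $\widetilde{\{f\}}$ is the orbit of $(X_0,f(X_0))$. If $c$ is non-separating, the set of pairs $(\phi,\phi(c))$ is the orbit of $(X_0,c)$. So the condition $\phi(c)=\psi(c)$ is Diophantine, which says that $\Stab(c)$ is visible.

Finally, write a handlebody as $V=S[a_1\cup\cdots\cup a_g]$, where the $a_i$ are disjoint and non-separating. The bodies $S[a_i]$ are pairwise incomparable, so a common neighbor contains all of them or is contained in all of them. By Fact \ref{facts}(b), the second case would put the disjoint curves $a_1,a_2$ in one punctured torus. Thus $V$ is the only common neighbor. It follows that $\phi(V)=\psi(V)$ if and only if the $2g$ bodies $S[\phi(a_i)]$ and $S[\psi(a_i)]$ have a common neighbor.
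\end{proof}

\section{Handlebodies and a free group}\label{sec:free}

Write $S$ as the double $P\cup\bar P$ of a sphere $P$ with boundary components $c_1,\ldots,c_{g+1}$. Every curve in $P$ or $\bar P$ is non-separating in $S$. Let $\Mod(P,\partial P)$ be the group of mapping classes of $P$ that fix the boundary pointwise. Extending by the identity, we regard it as a subgroup of $\Mod(S)$. A bar denotes conjugation by the reflection that exchanges $P$ and $\bar P$.

Let $Y\subset P$ be a four-holed sphere with boundary $c_0,c_1,c_2,c_3$. When $g=3$, this means that $Y=P$ and $c_0=c_4$. Let $\mu$ be the multicurve consisting of $\partial P$, the curve $c_0$, and a pants decomposition of $P\smallsetminus Y$. Choose curves $x,y\subset Y$ with $i(x,y)=2$, so that $x$ bounds a pair of pants in $Y$ with $c_1,c_2$, and $y$ bounds one with $c_2,c_3$. Set
$$Z=\langle\tau_e:e\in\mu\rangle,\qquad A=\langle Z,\tau_x,\tau_y\rangle,\qquad Q=A/Z.$$
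Then $A$ is the subgroup of $\Mod(P,\partial P)$ that fixes each curve of $\mu$, and $Z$ is central in $A$. Restriction to the interior of $Y$ identifies $Q$ with the pure mapping class group of a four-punctured sphere, which is freely generated by the images of $\tau_x$ and $\tau_y$. See \cite[\S3.6, \S4.2]{FM}. Write $[f]$ for the image in $Q$ of $f\in A$.

The goal of this section is the following.

\begin{Prop}\label{free}
The group $A$ is visible, as are the relations on $A$ given by
$$[f_1][f_2]=[f_3]\qquad\text{and}\qquad [f_1]\equiv[f_2]\mod [Q,Q].$$
\end{Prop}

Both relations come from one observation about product handlebodies.

\begin{Lem}\label{double}
Let $R$ be a compact, connected, orientable surface with nonempty boundary and $\chi(R)<0$, and identify its double $R\cup\bar R$ with the boundary of the handlebody $W=R\times[0,1]$. If $f\in\Mod(R,\partial R)$, then $f\bar f$ extends over $W$, while $f$ extends over $W$ only if $f=1$.
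\end{Lem}

\begin{proof}
The map $f\times\mathrm{id}$ extends $f\bar f$. Suppose that $f$ extends, and let $\alpha$ be a properly embedded arc in $R$. The loop $\alpha\cup\bar\alpha$ is null-homotopic in $W$, and hence so is its image $f(\alpha)\cup\bar\alpha$. Projecting $W$ to $R$ shows that $f(\alpha)$ is homotopic to $\alpha$ rel endpoints. This holds for every $\alpha$, so $f=1$ by the Alexander method.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
We deal in turn with the subgroups, the group law, and the commutator subgroup.

\smallskip
\emph{The subgroups.} The interior of $\bar P$ is a sphere with at least four punctures. Its mapping classes that fix each puncture, including the orientation reversing ones, act faithfully on curves. The stabilizer of a filling set is finite, so there is a finite set of non-peripheral curves in $\bar P$ that is fixed pointwise only by the trivial such class. An element of $\Mod(S)$ that fixes these curves and each curve of $\partial P$ preserves $\bar P$ and is trivial on its interior. It therefore lies in $\Mod(P,\partial P)$.

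So $\Mod(P,\partial P)$ is a finite intersection of stabilizers of non-separating curves. Fixing the curves of $\mu$ as well gives $A$, and then fixing $x$ and $y$ gives $Z$. By Lemma \ref{visible}, $A$ and $Z$ are visible, and by symmetry so is $\bar A$.

\smallskip
\emph{The group law.} Let $V=P\times[0,1]$. The groups $A$ and $\bar A$ commute, and we claim that the visible set $\Delta=A\bar A\cap\Stab(V)$ is
$$\Delta=\{f\bar f:f\in A\}.$$
Each $f\bar f$ preserves $V$, by Lemma \ref{double}. Conversely, if $f,k\in A$ and $f\bar k$ preserves $V$, then so does $f\bar k(k\bar k)^{-1}=fk^{-1}$, and the same lemma gives $f=k$.

We now recover multiplication from the cosets of $A$, $\bar A$ and $\Delta$, by the classical construction that recovers a group from its $3$-net. We claim that for $f_1,f_2,f_3\in A$, we have $[f_1][f_2]=[f_3]$ if and only if there are $\delta\in\Delta$ and $u\in\Mod(S)$ with
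\begin{equation}\label{net}
f_2^{-1}\delta\in\bar A,\qquad f_1^{-1}u\in\Delta,\qquad \delta^{-1}u\in A,\qquad f_3^{-1}u\in Z\bar A.
\end{equation}
This condition is visible, by Lemma \ref{visible}.

If $[f_1][f_2]=[f_3]$, take $\delta=f_2\bar f_2$ and $u=f_1\delta$. Then $\delta^{-1}u=f_2^{-1}f_1f_2\in A$, and the other three conditions are immediate. For the converse, restriction to $Y$ and to its mirror image gives homomorphisms $p,q\colon A\bar A\to Q$ with $p(f\bar k)=[f]$ and $q(f\bar k)=[k]$. They agree on $\Delta$. Given \eqref{net}, the element $\delta'=f_1^{-1}u$ of $\Delta$ satisfies
$$p(\delta')=q(\delta')=q(u)=q(\delta)=p(\delta)=[f_2].$$
So $[f_3]=p(u)=[f_1]\,p(\delta')=[f_1][f_2]$.

\smallskip
\emph{The commutator subgroup.} For $i=1,2,3$, let $P_i$ be obtained from $P$ by capping $c_i$ with a disk, and let
$$\kappa_i\colon\Mod(P,\partial P)\longrightarrow\Mod(P_i,\partial P_i)$$
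be the induced homomorphism. The interior boundary of $S[c_i]$ is the double of $P_i$. Let $V_i$ be the handlebody obtained by gluing $P_i\times[0,1]$ to it. Every $f\in\Mod(P,\partial P)$ extends over $S[c_i]$, and the extension acts on the interior boundary by $\kappa_i(f)$. By Fact \ref{facts}(c) and Lemma \ref{double}, $f$ preserves $V_i$ if and only if $\kappa_i(f)=1$. Hence the group
$$N=A\cap\ker\kappa_1\cap\ker\kappa_2\cap\ker\kappa_3$$
is visible.

The curves of $\mu\smallsetminus\{c_i\}$ remain essential and distinct in $P_i$, so their twists form a basis for a free abelian subgroup of $\Mod(P_i,\partial P_i)$. Capping turns $Y$ into a pair of pants, in which $x$ and $y$ become isotopic to the following curves.
$$\begin{array}{c|ccc}
 & P_1 & P_2 & P_3\\ \hline
x & c_2 & c_1 & c_0\\
y & c_0 & c_3 & c_2
\end{array}$$
So each $\kappa_i(A)$ is abelian, and $[A,A]\subset N$. Conversely, let $f\in N$, and write $f=\tau_x^m\tau_y^nz$ modulo $[A,A]$, with $z\in Z$. Let $r$ be the exponent of $\tau_{c_0}$ in $z$. By the table, the exponents of $\tau_{c_0}$ in $\kappa_1(f)$, $\kappa_2(f)$ and $\kappa_3(f)$ are
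$$r+n,\qquad r,\qquad r+m.$$
All three vanish, so $m=n=0$. Therefore $[A,A]Z=NZ$, which is visible. Since $[f_1]\equiv[f_2]$ modulo $[Q,Q]$ if and only if $f_1^{-1}f_2\in[A,A]Z$, this completes the proof.
\end{proof}

\section{Equations as subgraphs}\label{sec:proof}

In this section we prove the theorems stated in the introduction. The integer $n$ will be represented by the twist $\tau_x^n$.

\begin{Prop}\label{arithmetic}
The group $\langle\tau_x\rangle$ is visible, as are the relations
$$\{(\tau_x^m,\tau_x^n,\tau_x^{m+n}):m,n\in\bz\}\qquad\text{and}\qquad\{(\tau_x^m,\tau_x^n,\tau_x^{mn}):m,n\in\bz\}.$$
\end{Prop}

\begin{proof}
Let $s=[\tau_x]$ and $t=[\tau_y]$, and write $\equiv$ for congruence modulo $[Q,Q]$. By Lemma \ref{visible} and Proposition \ref{free}, a relation on $Q$ has visible preimage in $A$ whenever it is defined by the solvability of finitely many equations and congruences with constants.

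The centralizer of $s$ is $\langle s\rangle$, so the group of multitwists $\langle\tau_x\rangle Z$ is visible. The surface $S\smallsetminus x$ has positive genus, so for each $e\in\mu$ there is a non-separating curve $d_e$ that misses $x$ and has $i(d_e,e)>0$. A multitwist fixes a curve only if that curve misses every curve that appears with nonzero exponent. Hence
$$\langle\tau_x\rangle=\langle\tau_x\rangle Z\cap\bigcap_{e\in\mu}\Stab(d_e)$$
is visible. Addition is given by the group law of $Q$.

For multiplication we argue as in \cite{BS,CG}. We claim that $k=mn$ if and only if there are $u,v,w\in Q$ such that
\begin{equation}\label{times}
[u,t]=[v,st]=[w,s^mt]=1,\qquad v\equiv s^nu,\qquad w\equiv s^ku.
\end{equation}
The elements $t$, $st$ and $s^mt$ are primitive in the free group $Q$, so each generates its own centralizer. The three equations therefore say that $u=t^i$, $v=(st)^j$ and $w=(s^mt)^l$ for some integers $i,j,l$. In $Q/[Q,Q]=\bz^2$, the two congruences then read
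$$(j,j)=(n,i),\qquad (ml,l)=(k,i).$$
These hold exactly when $i=j=l=n$ and $k=mn$. As \eqref{times} is a system of the allowed kind in the three elements $s^m,s^n,s^k$, multiplication is visible.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: every computably enumerable set of integers is a projection of the set of integer solutions of a polynomial equation with integer coefficients. In particular, no algorithm decides whether such an equation has an integer solution.

\begin{proof}[Proof of Theorem \ref{main}]
After adding unknowns, a polynomial equation becomes a finite system of equations of the forms $n=1$, $k=m+n$ and $k=mn$. Proposition \ref{arithmetic} and Lemma \ref{visible}(3) give one fixed formula for each of these forms. Substitute them, and quantify over the unknowns and the common base point. This turns the equation, algorithmically, into a sentence
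$$\exists v_1\cdots\exists v_r\ \theta(v_1,\ldots,v_r)$$
that holds in $\cb(S)$ if and only if the equation has an integer solution. Here $\theta$ is built from adjacency, equality and inequality using `and' and `or'.

List all the graphs $\Gamma$, equipped with a surjection from $\{v_1,\ldots,v_r\}$ to the vertex set, in which $\theta$ holds. This list is finite and computable. Embeddings preserve $\theta$, so if some listed $\Gamma$ is a subgraph of $\cb(S)$, then the sentence holds. Conversely, if the sentence holds, then the subgraph induced on a set of witnesses is on the list. So an algorithm that recognized either subgraphs or induced subgraphs would decide whether the equation is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By Proposition \ref{arithmetic} and the theorem just quoted, $\{\tau_x^n:n\in\Omega\}$ is visible. Choose a curve $d$ with $i(d,x)=1$. The set of pairs
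$$\big(\phi(d),\,\phi\tau_x^n(d)\big),\qquad \phi\in\Mod(S),\ n\in\Omega,$$
is then Diophantine, and the curves in such a pair have intersection number $n$. Convert a defining formula into a list of graphs as in the previous proof, with the two free variables giving the distinguished vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model} when $g\geq3$]
Take the tuple $X_0$ as a parameter. By Proposition \ref{arithmetic}, the map $n\mapsto\tau_x^n(X_0)$ is a bijection from $\bz$ to a definable set, on which addition and multiplication are definable. Interpretations preserve $\omega$-stability, and the ring $\bz$ is not $\omega$-stable. So $\cb(S)$ is not $\omega$-stable, whereas curve graphs are \cite{DKN}.
\end{proof}

\subsection{Matrices of meridians}

For Theorem \ref{matrix}, we need a version of Proposition \ref{small} that refers only to curves and handlebodies. The idea is that a body must have small height if there is a large enough tree of bodies above it.

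Let $\mathcal T$ be the rooted tree whose leaves all have depth $2g-3$, and in which every other vertex has $L+1$ children, listed in some order.

\begin{Lem}\label{tree}
Let $a$ be a non-separating curve, and let $b$ be any curve. Then $b\in\cd(S[a])$ if and only if one can assign a curve $b_v$ to each non-root vertex $v$ of $\mathcal T$, and a handlebody $V_\ell$ to each leaf $\ell$, so that
\begin{enumerate}
\item $a$ and $b$ are meridians of every $V_\ell$,
\item $b_v\in\cd(V_\ell)$ whenever $\ell$ descends from $v$,
\item $b_v\notin\cd(V_\ell)$ whenever $\ell$ descends from a later sibling of $v$.
\end{enumerate}
Here every vertex counts as a descendant of itself.
\end{Lem}

\begin{proof}
Suppose that $b\in\cd(S[a])$. We assign a body $C_v$ to each vertex, starting with $S[a]$ at the root. Say that $b_w$ is \emph{forbidden} at all descendants of the later siblings of $w$. We arrange that no curve forbidden at $v$ is a meridian of $C_v$. Given $C_u$, treat the children $v$ of $u$ in order. The curves forbidden at $v$ are finite in number, and none is a meridian of $C_u$. By Corollary \ref{bounds}(1), we can choose a cover $C_v$ of $C_u$ that has none of them as a meridian. Then choose $b_v\in\cd(C_v)\smallsetminus\cd(C_u)$. The bodies at the leaves have height $2g-1$, and we take $V_\ell=C_\ell$.

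Conversely, suppose that an assignment is given. Let $B_u$ consist of $a$, $b$ and the curves $b_v$ such that $u$ descends from $v$. We claim that for each vertex $u$ of depth $j$, there is a body $C_u$ such that
$$B_u\subset\cd(C_u),\qquad \h(C_u)\leq j+2,\qquad C_u\subset V_\ell\ \text{ for some leaf $\ell$ descending from }u.$$
At a leaf, take $C_\ell=V_\ell$. Suppose that the claim holds for the $L+1$ children of $u$. Applying Corollary \ref{bounds}(2) to $B_u$, we find a child $v$, a later child $v'$, and a body $C_u$ with $B_u\subset\cd(C_u)$ that is contained in both $C_v$ and $C_{v'}$. By (3), $b_v$ is not a meridian of $C_{v'}$, so it is not a meridian of $C_u$. Thus $C_u\subsetneq C_v$, and the claim follows for $u$.

At the root we obtain a body of height at most $2$ in which $a$ and $b$ are meridians. It contains $S[a]$, so it equals $S[a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
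The formulas constructed in Sections \ref{sec:curves}--\ref{sec:proof} are built, using `and', `or' and `there exists', from the following conditions on curves:
\begin{enumerate}
\item[(i)] $a$ is non-separating and $b$ bounds a punctured torus containing $a$,
\item[(ii)] some given curves are meridians of a common handlebody,
\item[(iii)] $a=b$, or $a\neq b$.
\end{enumerate}
Here (ii) is the common neighbor condition at the end of the proof of Lemma \ref{visible}.

By Fact \ref{facts}(b), condition (i) says that $a$ is non-separating, $b\neq a$, and $b\in\cd(S[a])$. We replace the last clause using Lemma \ref{tree}. Also, $a\neq b$ if and only if some handlebody has exactly one of $a,b$ as a meridian. Indeed, if $a\neq b$, then after possibly exchanging them we have $b\notin\cd(S[a])$. Corollary \ref{bounds}(1) lets us pass from $S[a]$ to a handlebody through covers in which $b$ never becomes a meridian.

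So a polynomial equation can be converted algorithmically into an equivalent existential sentence about curves and handlebodies. Its conditions say that a curve is non-separating, that two curves are equal, or that a curve is or is not a meridian of a handlebody. Put the sentence in disjunctive normal form, eliminate the equalities by substitution, and discard contradictory clauses. Each remaining clause is a marked matrix with some entries left blank. Filling in the blanks in all possible ways gives a finite list of marked matrices, one of which is realizable if and only if the equation has an integer solution.
\end{proof}

\subsection{Genus two}\label{sec:two}

When $g=2$, the planar surface $P$ is too small to contain $Y$. However, the construction of the group law still works if a punctured torus is used instead.

\begin{proof}[Proof of Theorem \ref{model} when $g=2$]
In this proof, definitions may use arbitrary first-order formulas. The vertices of heights $1$, $2$ and $3$ correspond to separating curves, non-separating curves and handlebodies.

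First, height is definable. An edge between heights $1$ and $3$ lies in exactly two triangles, by Lemma \ref{steps}, while every other edge lies in infinitely many. So the vertices of height $2$ are those that lie on no edge of the first kind. Among the remaining vertices, the handlebodies are those whose link contains a $4$-cycle. Indeed, the link of a handlebody $S[a\cup b]$, with $a,b$ non-separating, contains the cycle formed by $a$, $b$ and two separating curves that miss both. On the other hand, in the link of a separating curve, two vertices of height $2$ lie in at most one handlebody, by Fact \ref{facts}(c).

Next, disjointness is definable. Distinct separating curves always intersect. A separating curve and a non-separating curve are disjoint exactly when their vertices are adjacent. Two distinct non-separating curves are disjoint exactly when they have a common neighbor of height $1$ and a common neighbor of height $3$, again by Fact \ref{facts}(c).

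Let $G$ be the quotient of $\Mod(S)$ by the hyperelliptic involution, which acts trivially on curves and bodies. By \cite{AL}, Theorem \ref{rigid} holds in genus two if we use all curves and replace $\Mod(S)$ by $G$. So Lemma \ref{visible} holds for $G$, with `definable' in place of `Diophantine'. In its last step, we simply require the common neighbor to be a handlebody.

Now write $S$ as the double of a punctured torus $P$, and let $A$ be the image of $\Mod(P,\partial P)$ in $G$. A mapping class that fixes three curves of $\bar P$ that pairwise meet once acts on $H_1(\bar P)$ by $\pm1$. After composing with the hyperelliptic involution if necessary, it is trivial on the interior of $\bar P$. So $A$ is the pointwise stabilizer of these three curves. Thus $A$, $\bar A$ and $Z=A\cap\bar A$ are visible.

The actions on the slopes of $P$ and $\bar P$ give homomorphisms $p,q\colon A\bar A\to\mathrm{PSL}_2(\bz)$, and $p$ identifies $A/Z$ with $\mathrm{PSL}_2(\bz)$. Lemma \ref{double} again shows that $\Delta=\{f\bar f:f\in A\}$ is visible, and \eqref{net} again defines the group law on $A/Z$. So $\mathrm{PSL}_2(\bz)$ is interpretable in $\cb(S)$.

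The centralizer of a parabolic element is a definable copy of $\bz$. It has the infinite descending chain of definable subgroups $2^k\bz$, which is impossible in an $\omega$-stable group \cite[\S7.1]{Marker}. Hence $\cb(S)$ is not $\omega$-stable, and by \cite{DKN} it is not interpretable in a curve graph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} R. Ackermann, \emph{An alternative approach to extending pseudo-Anosovs over compression bodies}, arXiv:1303.3534.

\bibitem{ABG} T. Aougab, I. Biringer and J. Gaster, \emph{Determining the finite subgraphs of curve graphs}, arXiv:1702.04757.

\bibitem{AL} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. \textbf{282} (2016); arXiv:1410.5619.

\bibitem{BV} I. Biringer and N. G. Vlamis, \emph{Automorphisms of the compression body graph}, J. London Math. Soc. \textbf{95} (2017); arXiv:1508.02993.

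\bibitem{BS} J. R. B\"uchi and S. Senger, \emph{Definability in the existential theory of concatenation and undecidable extensions of this theory}, Z. Math. Logik Grundlag. Math. \textbf{34} (1988).

\bibitem{CL} A. J. Casson and D. D. Long, \emph{Algorithmic compression of surface automorphisms}, Invent. Math. \textbf{81} (1985).

\bibitem{CG} L. Ciobanu and A. Garreta, \emph{Group equations with abelian predicates}, arXiv:2204.13946.

\bibitem{dP} R. de Pool, \emph{Finite rigid sets of the non-separating curve complex}, arXiv:2210.05317.

\bibitem{DKN} V. Disarlo, T. Koberda and J. de la Nuez Gonz\'alez, \emph{The model theory of the curve graph}, arXiv:2008.10490.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ivanov} N. V. Ivanov, \emph{Fifteen problems about the mapping class groups}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. \textbf{74}, Amer. Math. Soc., 2006.

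\bibitem{MS} J. Maher and S. Schleimer, \emph{The compression body graph has infinite diameter}, arXiv:1803.06065.

\bibitem{Marker} D. Marker, \emph{Model theory: an introduction}, Graduate Texts in Mathematics \textbf{217}, Springer, 2002.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in Topology and geometry: Rohlin Seminar, Lecture Notes in Math. \textbf{1346}, Springer, 1988.

\end{thebibliography}

\end{document}
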